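\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\roman*.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathop{\mathbb{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lin}{\textup{Lin}}
\newcommand{\GV}{\textup{GV}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\prof}{Prof}

\title{Beating the Gilbert--Varshamov Bound\\
over Every Alphabet with at Least 42 Letters}
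\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Whether the Gilbert--Varshamov (GV) bound gives the true asymptotic rate of
  codes is a central question of coding theory. Algebraic geometry codes show
  that it does not when the alphabet is large. In 1982, Tsfasman, Vl\u{a}du\c{t}
  and Zink exceeded the bound over fields of square order at least $49$. In 1985,
  Zinoviev and Litsyn exceeded it over all alphabets with at least $46$ letters.
  To our knowledge, no smaller alphabet has been reached since.

  We prove an explicit lower bound on the rate with two consequences.
  \begin{enumerate}
    \item Over every alphabet with at least $42$ letters, there are codes
      exponentially larger than the GV bound at every relative distance in
      $[0.40,0.47]$.
    \item \emph{Linear} codes exceed the GV bound exponentially over every
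      non-prime field with at least $49$ elements. This settles the case
      $\FF_{125}$, left open by Bassa, Beelen, Garcia and Stichtenoth.
  \end{enumerate}
  The proof uses the multiple zeros of a typical function on a curve, as in
  Vl\u{a}du\c{t}'s exhaustion bound, and removes close pairs of words only after
  the alphabet has been reduced. The binary case remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A_Q(n,d)$ be the largest number of words of length $n$ over $Q$ letters
such that any two of them differ in at least $d$ positions. When $d$ is a fixed
fraction $\delta\in(0,1-1/Q)$ of $n$, this number is exponential in $n$. Its
exponent is the \emph{asymptotic rate}
\begin{align*}
  R_Q(\delta) \coloneqq
  \limsup_{n\to\infty}\frac1n\log_Q A_Q(n,\lfloor\delta n\rfloor).
\end{align*}
For a prime power $q$, we write $A_q^\Lin(n,d)$ and $R_q^\Lin(\delta)$ for the
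same quantities restricted to linear codes. Neither rate is known for any
alphabet at any such $\delta$.

The basic lower bound is due to Gilbert~\cite{Gil52} and, for linear codes, to
Varshamov~\cite{Var57}. With
$H(\delta)\coloneqq-\delta\ln\delta-(1-\delta)\ln(1-\delta)$, it reads
\begin{align*}
  R_Q(\delta)\ \geq\ R_Q^\GV(\delta)\coloneqq
  1-\frac{H(\delta)+\delta\ln(Q-1)}{\ln Q}.
\end{align*}
The classical upper bounds come from Delsarte's linear
program~\cite{Del73,MRRW77}, and they lie well above $R_Q^\GV$. Coregliano,
Jeronimo and Jones~\cite{CJJ22} extended this program to a hierarchy that
converges to $A_q^\Lin(n,d)$ over every finite field. One motivation for their
work is that the GV bound may be the truth, in which case Delsarte's program is
too weak to prove it. This brings us to the underlying question: \emph{over which
alphabets is the GV bound tight?}

All the known answers are negative, and they come from curves over finite fields.
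Let $A(q)$ be Ihara's constant, the largest limiting ratio of rational points to
genus among curves over $\FF_q$ of growing genus. Goppa's
construction~\cite{Gop81} gives $R_q^\Lin(\delta)\geq1-\delta-1/A(q)$. Tsfasman,
Vl\u{a}du\c{t} and Zink~\cite{TVZ82} showed that this line crosses the GV curve
for square $q\geq49$.

Zinoviev and Litsyn~\cite{ZL85} passed to a smaller alphabet, of any size
$Q\leq q$, by keeping the codewords that use only $Q$ of the $q$ letters in each
position. On average a fraction $(Q/q)^n$ of the code survives. The resulting
codes exceed the GV bound at some $\delta$ when
\begin{align}\label{eq:old}
  \frac{Q-1}{q}+1\ >\ q^{1/A(q)}.
\end{align}
For $q=49$ we have $A(q)=6$, and~\eqref{eq:old} holds from $Q=46$ on. For linear
codes we need $Q=q$. The towers of Bassa, Beelen, Garcia and
Stichtenoth~\cite{BBGS15} then give~\eqref{eq:old} for all non-prime $q\geq49$
with one exception, $q=125$.

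These thresholds cannot be moved by finding better curves over $\FF_{49}$ or
$\FF_{25}$, since the known ones attain the Drinfeld--Vl\u{a}du\c{t}
bound~\cite{DV83}. For alphabets with at most $45$ letters, the improvements on
the GV bound that we know of multiply the size of the code by a polynomial in $n$
and leave the rate unchanged.

\subsection{Our Contribution}

Our main result shows that the GV bound is not tight over four further alphabets,
namely those with $42$, $43$, $44$ and $45$ letters.

\begin{theorem}[General codes]\label{thm:intro:general}
  For every integer $Q\geq42$ and every $\delta\in[0.40,0.47]$, we have
  \begin{align*}
    R_Q(\delta)>R_Q^\GV(\delta).
  \end{align*}
\end{theorem}

The same argument removes the exceptional field for linear codes.

\begin{theorem}[Linear codes]\label{thm:intro:linear}
  For every prime power $q\geq49$ that is not a prime, including $q=125$, and
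  every $\delta\in[0.45,0.50]$, we have
  \begin{align*}
    R_q^\Lin(\delta)>R_q^\GV(\delta).
  \end{align*}
\end{theorem}

Both follow from one explicit lower bound on the rate
(Theorem~\ref{thm:bound}), which replaces~\eqref{eq:old} by a weaker condition.

\begin{theorem}[Criterion - Informal version of Corollary~\ref{cor:criterion}]
  Let $2\leq Q\leq q$ with $q$ a prime power. If
  \begin{align}\label{eq:new}
    \frac{Q-1}{q}+q^{1/(q-1)}\ >\ q^{1/A(q)},
  \end{align}
  then codes over $Q$ letters exceed the GV bound on an interval of relative
  distances. If $Q=q$, then the codes can be taken linear.
\end{theorem}

The term $q^{1/(q-1)}$ arises as follows.
\begin{enumerate}
  \item In Goppa's construction, the difference of two codewords is a function
    with at most $m$ zeros, so the words agree in at most $m$ positions. This
    charges one zero for each agreement. However, a typical function that
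    vanishes at a rational point does so to average order $1+1/(q-1)$.
  \item We choose $m$ larger than $(1-\delta)n$ but smaller than
    $(1+1/(q-1))(1-\delta)n$. Pairs of words at distance $\delta n$ may now
    exist, but only with atypically few multiple zeros. They are therefore
    exponentially rarer than in a random code.
  \item Any exponential saving is enough to exceed the GV bound, provided that
    the code has enough words and that no other step loses an exponential factor.
    Reducing the alphabet of a finished code does lose such a factor
    (Remark~\ref{rmk:order}). We avoid the loss by reducing the alphabet first
    and deleting the close pairs afterwards.
\end{enumerate}

These results fall short of the binary question, and condition~\eqref{eq:new}
does not come close to it. The gain in rate is also small. For $Q=42$ we obtain
about $10^{-5}$ (Remark~\ref{rmk:explicit}).

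\subsection*{More on Related Work}

The closest work is Vl\u{a}du\c{t}'s exhaustion bound~\cite{Vla87} (see
also~\cite{TVN07}). It chooses the divisor class of a linear code by counting
effective divisors. For square $q\geq49$, it improves on both the GV curve and
the Tsfasman--Vl\u{a}du\c{t}--Zink line near the points where they cross. The
ideas of averaging over divisor classes and of profiting from the scarcity of
divisors of small degree are his, and Xing~\cite{Xin01,Xin05} developed them
further. For $Q=q$, our criterion is the one given by the exhaustion bound. Thus
Theorem~\ref{thm:intro:linear} amounts to running that argument on curves over a
cubic field, a consequence that we have not seen recorded.

Restriction to a smaller alphabet is taken from~\cite{ZL85}. The step that we
believe to be new is to expurgate inside the restricted, non-linear code. For
$Q<q$, we never construct a $q$-ary code of distance $\delta n$.

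Elkies~\cite{Elk01} and Xing~\cite{Xin03} raised the
Tsfasman--Vl\u{a}du\c{t}--Zink line with non-linear codes built from rational
functions and from derivatives. Their gains in rate are of order $q^{-3}$ or less
and do not change the thresholds above. Improvements of the GV bound by a factor
of order $n$ are due to Jiang and Vardy~\cite{JV04} and Vu and Wu~\cite{VW05} for
general codes, and to Yuan and Zhu~\cite{YZ26} and Saglam~\cite{Sag26} for linear
codes.

On the side of upper bounds, the binary bounds of~\cite{MRRW77} were improved in
2026~\cite{OAI26,AG26,GJL26}, and Salmon~\cite{Sal26} determined the exact
exponent of the binary Delsarte program. All of these remain far above the GV
curve.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} lists the facts about curves that we use.

Section~\ref{sec:profiles} defines the \emph{multiplicity profile} of a function
and bounds the average number of functions with a given profile.
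Section~\ref{sec:codes} turns this bound into codes.

Section~\ref{sec:main} proves the bound on the rate and the two theorems above,
and Section~\ref{sec:concl} discusses open problems. The numerical checks are
collected in Appendix~\ref{sec:deferred}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power, $Q$ is an integer with $2\leq Q\leq q$, and
$\delta\in(0,1-1/Q)$. We write $|w|$ for the Hamming weight of $w\in\FF_q^n$, and
we let $\NN=\{0,1,2,\ldots\}$. It is convenient to express the GV rate in natural
units as
\begin{align*}
  \rho_Q(\delta)\coloneqq R_Q^\GV(\delta)\ln Q=\ln Q-H(\delta)-\delta\ln(Q-1).
\end{align*}

A \emph{curve} is a smooth, projective, geometrically irreducible curve over
$\FF_q$. For a divisor $D$, the space $\cL(D)$ consists of $0$ and the rational
functions $f$ with $\dv(f)+D\geq0$. The order of $f$ at a closed point $P$ is
$v_P(f)$. The next two facts can be found in~\cite[Chapters~1 and~5]{Sti09}.

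\begin{fact}[Divisor classes]\label{fact:divisors}
  Let $X$ be a curve of genus $g$.
  \begin{enumerate}
    \item The number $h$ of divisor classes of degree $m$ is finite and does not
      depend on $m$.
    \item Each class contains a divisor whose support avoids any given finite set
      of closed points.
    \item We have $\dim\cL(D)\geq\deg D-g+1$.
    \item The map $f\mapsto\dv(f)+D$ is $(q-1)$-to-one from
      $\cL(D)\setminus\{0\}$ onto the effective divisors in the class of $D$.
  \end{enumerate}
\end{fact}

\begin{fact}[Zeta function]\label{fact:zeta}
  For $|u|<1/q$, we have
  \begin{align*}
    Z(u)\coloneqq\sum_{E\geq0}u^{\deg E}=\prod_P\frac{1}{1-u^{\deg P}}
    =\frac{L(u)}{(1-u)(1-qu)},
    \qquad L(u)=\prod_{i=1}^{2g}(1-\alpha_iu),
  \end{align*}
  where $|\alpha_i|=\sqrt q$ for all $i$. Moreover, $h=L(1)=q^gL(1/q)$.
\end{fact}

Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$.
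Ihara's constant is $A(q)\coloneqq\limsup_{g\to\infty}N_q(g)/g$. It is known to
be positive and finite.

\begin{fact}[Curves with many points]\label{fact:ihara}
  If $q$ is a square, then $A(q)=\sqrt q-1$
  \textup{\cite{Iha81,TVZ82,DV83}}. If $p$ is prime and $k\geq1$, then
  \textup{\cite{BBGS15}}
  \begin{align*}
    \frac{1}{A(p^{2k+1})}\leq
    \frac12\left(\frac{1}{p^k-1}+\frac{1}{p^{k+1}-1}\right).
  \end{align*}
  In particular $A(125)\geq48/7$, which is also a case of Zink's
  bound~\textup{\cite{Zin85}}.
\end{fact}

\section{Multiplicity Profiles of Functions on a Curve}\label{sec:profiles}

In this section we fix a curve $X$ of genus $g$, distinct rational points
$P_1,\ldots,P_n$ of $X$ with $n\geq2$, and an integer $0\leq m\leq2n$. From each
divisor class of degree $m$, we pick one divisor whose support avoids
$P_1,\ldots,P_n$. Let $\cD$ be the set of these $h$ divisors. Expectations over
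$D$ are taken uniformly over $\cD$. For each $D\in\cD$, we have the linear map
\begin{align*}
  \ev\colon\cL(D)\to\FF_q^n,\qquad \ev(f)\coloneqq(f(P_1),\ldots,f(P_n)).
\end{align*}
We do not assume that it is injective.

\subsection{Counting Functions with a Given Profile}

The Hamming weight of $\ev(f)$ only records how many of the points are zeros of
$f$. We also keep track of the order of each zero.

\begin{definition}
  The \emph{multiplicity profile} of $f\in\cL(D)\setminus\{0\}$ is
  \begin{align*}
    \prof(f)\coloneqq(v_{P_1}(f),\ldots,v_{P_n}(f))\in\NN^n.
  \end{align*}
  For $j\in\NN^n$, we let $N_D(j)$ be the number of $f\in\cL(D)\setminus\{0\}$
  with profile $j$. We also let $\sigma(j)\coloneqq\sum_ij_i$, and we let $w(j)$
  be the number of indices $i$ with $j_i=0$. Thus $|\ev(f)|=w(\prof(f))$.
\end{definition}

A uniformly random power series over $\FF_q$ has order $k$ with probability
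$(1-1/q)q^{-k}$. The next proposition compares $N_D(j)$ with what $q^{m-g}$
tuples of independent random power series would give. On average, no profile is
much more frequent than in that model, while profiles with $\sigma(j)>m$ do not
occur at all.

\begin{proposition}[Profile bound]\label{prop:profile}
  Let $K\coloneqq100\,q\,n\exp(5g/n)$ and let $j\in\NN^n$. If $\sigma(j)>m$, then
  $N_D(j)=0$ for every $D\in\cD$. Otherwise,
  \begin{align*}
    \EE_D N_D(j)\ \leq\
    K\,q^{m-g}\prod_{i=1}^n\left(1-\frac1q\right)q^{-j_i}.
  \end{align*}
\end{proposition}

\begin{proof}
  Let $r\coloneqq m-\sigma(j)$. Since $D$ avoids the points $P_i$, a function $f$
  has profile $j$ if and only if
  \begin{align*}
    \dv(f)+D=\sum_{i=1}^nj_iP_i+E
  \end{align*}
  for an effective divisor $E$ that avoids them too. Such an $E$ has degree $r$,
  which proves the first claim.

  Suppose now that $r\geq0$. Let $b_r$ be the number of effective divisors of
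  degree $r$ that avoid $P_1,\ldots,P_n$. Every effective divisor of degree $m$
  lies in the class of exactly one $D\in\cD$, so Fact~\ref{fact:divisors} gives
  \begin{align}\label{eq:average}
    \EE_DN_D(j)=\frac{(q-1)\,b_r}{h}.
  \end{align}
  Removing the Euler factors of the points $P_i$ from $Z(u)$, we get
  \begin{align}\label{eq:rankin}
    b_r\,u^r\ \leq\ \sum_{s\geq0}b_su^s=\frac{(1-u)^nL(u)}{(1-u)(1-qu)}
    \qquad(0<u<1/q).
  \end{align}
  We take $u\coloneqq(1-1/n)/q$. Since $1-u\geq1/2$, $1-qu=1/n$ and $r\leq2n$, we
  have
  \begin{gather*}
    \frac{1}{(1-u)(1-qu)}\leq2n,\qquad
    u^{-r}\leq q^r\left(1-\frac1n\right)^{-2n}\leq16\,q^r,\\
    (1-u)^n=\left(1-\frac1q\right)^n\left(1+\frac{1}{(q-1)n}\right)^n
    \leq3\left(1-\frac1q\right)^n.
  \end{gather*}
  To bound $L(u)$, note that $|1-\alpha_i/q|\geq1-1/\sqrt q$, and hence
  \begin{align*}
    |1-\alpha_iu|\ \leq\ \left|1-\frac{\alpha_i}{q}\right|+\frac{1}{n\sqrt q}
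    \ \leq\ \left|1-\frac{\alpha_i}{q}\right|
    \left(1+\frac{1}{(\sqrt q-1)n}\right).
  \end{align*}
  Multiplying over $i$ and using $2/(\sqrt2-1)<5$, we obtain
  \begin{align*}
    L(u)\leq L(1/q)\exp(5g/n)=h\,q^{-g}\exp(5g/n).
  \end{align*}
  Substituting these estimates into~\eqref{eq:rankin} gives
  \begin{align*}
    \frac{b_r}{h}\ \leq\ 96\,n\exp(5g/n)\,q^{r-g}\left(1-\frac1q\right)^n.
  \end{align*}
  The second claim now follows from~\eqref{eq:average} and
  $q^r=q^m\prod_iq^{-j_i}$.
\end{proof}

\subsection{Counting Functions of Low Weight}

When the alphabet is reduced at random, pairs of words are more likely to survive
together if they agree in many positions. The following weighted count accounts
for this.

\begin{definition}\label{def:collision}
  Let $V$ be a finite-dimensional $\FF_q$-vector space with a linear map
  $\ev\colon V\to\FF_q^n$. Its \emph{collision sum} at relative distance $\delta$
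  for $Q$ letters is
  \begin{align*}
    S(V)\coloneqq\sum_{\substack{f\in V\setminus\{0\}\\ |\ev(f)|\leq\delta n}}
    \left(\frac{Q-1}{q-1}\right)^{|\ev(f)|}.
  \end{align*}
\end{definition}

We will allow $1+a$ zeros for each of $(1-\delta)n$ agreements, where
$0<a\leq1/(q-1)$. The saving is measured by
\begin{align*}
  \Phi_q(a)\coloneqq(1+a)\ln\frac{qa}{1+a}-\ln\bigl((q-1)a\bigr).
\end{align*}
This is the Kullback--Leibler divergence of the geometric distribution on $\NN$
with mean $a$ from the one with mean $1/(q-1)$.

\begin{lemma}\label{lem:positive}
  For $0<a<1/(q-1)$, we have $0<\Phi_q(a)<\ln(q/(q-1))$.
\end{lemma}

\begin{proof}
  The derivative $\Phi_q'(a)=\ln(qa/(1+a))$ is negative on this interval. The
  limits of $\Phi_q$ at its two ends are $\ln(q/(q-1))$ and $0$.
\end{proof}

\begin{proposition}[Collision bound]\label{prop:collision}
  Let $0<a\leq1/(q-1)$ and $m=\lfloor(1-\delta)(1+a)n\rfloor$. Then
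  \begin{align*}
    \EE_DS(\cL(D))\ \leq\ K\,q^{m-g}\left(\frac Qq\right)^n
    \exp\Bigl(-n\bigl(\rho_Q(\delta)+(1-\delta)\Phi_q(a)\bigr)\Bigr).
  \end{align*}
\end{proposition}

\begin{proof}
  Put $\mu\coloneqq(1-\delta)(1+a)$ and
  \begin{align*}
    x\coloneqq\frac{\delta(q-1)a}{(1-\delta)(Q-1)},\qquad
    y\coloneqq\frac{qa}{1+a}.
  \end{align*}
  Both numbers lie in $(0,1]$, because $(q-1)a\leq1$ and $\delta<1-1/Q$. By
  Proposition~\ref{prop:profile}, a profile $j$ contributes to $S(\cL(D))$ only
  if $w(j)\leq\delta n$ and $\sigma(j)\leq m\leq\mu n$. For such a profile,
  \begin{align*}
    1\leq x^{w(j)-\delta n}\,y^{\sigma(j)-\mu n}.
  \end{align*}
  We insert this factor, apply Proposition~\ref{prop:profile}, and extend the sum
  to all $j\in\NN^n$. The sum then factors over the coordinates, and we get
  \begin{align*}
    \EE_DS(\cL(D))\ \leq\ K\,q^{m-g}\,x^{-\delta n}y^{-\mu n}
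    \left[\left(1-\frac1q\right)
    \left(\frac{Q-1}{q-1}\,x+\sum_{k\geq1}\Bigl(\frac yq\Bigr)^k\right)\right]^n.
  \end{align*}
  The geometric series equals $a$, so the expression in square brackets is
  \begin{align*}
    \frac{(Q-1)x+(q-1)a}{q}=\frac1q\cdot\frac{(q-1)a}{1-\delta}.
  \end{align*}
  Finally,
  \begin{align*}
    -\delta\ln x-\mu\ln y+\ln\frac{(q-1)a}{1-\delta}
    &=H(\delta)+\delta\ln(Q-1)
      -(1-\delta)\Bigl((1+a)\ln y-\ln\bigl((q-1)a\bigr)\Bigr)\\
    &=\ln Q-\rho_Q(\delta)-(1-\delta)\Phi_q(a),
  \end{align*}
  and the proposition follows.
\end{proof}

\section{Codes from Restricted Evaluations}\label{sec:codes}

In this section, we first extract codes from an arbitrary linear map with a small
collision sum, and then specialize to curves. We write
$d\coloneqq\lfloor\delta n\rfloor+1$.

\subsection{Restriction and Expurgation}

\begin{lemma}[General codes]\label{lem:general}
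  For $V$ and $\ev$ as in Definition~\ref{def:collision}, we have
  \begin{align*}
    A_Q(n,d)\ \geq\ \frac{|V|\,(Q/q)^n}{2\max\{1,S(V)\}}.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $T_1,\ldots,T_n$ be independent, uniformly random $Q$-element subsets of
  $\FF_q$, and let $p\coloneqq1/\max\{1,S(V)\}$. Mark each $f\in V$ with
  probability $p$, independently of everything else. Let $C$ be the set of marked
  $f$ with $\ev(f)\in T_1\times\cdots\times T_n$. Then
  \begin{align*}
    M\coloneqq\EE|C|=p\,|V|\,(Q/q)^n.
  \end{align*}

  A given element of $\FF_q$ lies in $T_i$ with probability $Q/q$. Two given
  distinct elements both lie in $T_i$ with probability
  $\frac Qq\cdot\frac{Q-1}{q-1}$. Hence two distinct vectors $f,f'\in V$ both lie
  in $C$ with probability
  \begin{align*}
    p^2\left(\frac Qq\right)^n\left(\frac{Q-1}{q-1}\right)^{|\ev(f-f')|}.
  \end{align*}
  Call an unordered pair of distinct vectors $f,f'$ \emph{close} if
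  $|\ev(f-f')|\leq\delta n$. The expected number of close pairs in $C$ is
  \begin{align*}
    \tfrac12\,p^2\,|V|\,(Q/q)^n\,S(V)\ \leq\ M/2.
  \end{align*}
  So there is an outcome in which $|C|$ exceeds the number of close pairs in $C$
  by at least $M/2$. Delete one element from each close pair. At least $M/2$
  vectors remain, and their images under $\ev$ are at pairwise distance at least
  $d$. In particular, the images are distinct. Identifying each $T_i$ with a
  fixed alphabet of $Q$ letters gives the required code.
\end{proof}

When $Q=q$, there is no need to restrict, and the expurgation can be done
linearly.

\begin{lemma}[Linear codes]\label{lem:linear}
  If $Q=q$, then $A_q^\Lin(n,d)\geq|V|/(q\max\{1,S(V)\})$.
\end{lemma}

\begin{proof}
  Here $S(V)$ is the number of non-zero $f\in V$ with $|\ev(f)|\leq\delta n$. Let
  $r\in\NN$ be minimal with $q^r>S(V)$, so that $q^r\leq q\max\{1,S(V)\}$. A
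  fixed non-zero vector lies in the kernel of a uniformly random linear map
  $V\to\FF_q^r$ with probability $q^{-r}$. Hence some such kernel $W$ contains
  none of the vectors counted by $S(V)$. Then $\ev$ is injective on $W$, and
  $\ev(W)$ is a linear code of distance at least $d$ with at least $|V|/q^r$
  words.
\end{proof}

\subsection{The Bound at Finite Length}

For $\gamma\geq0$, we define
\begin{align*}
  \Gamma_{Q,q}(\delta,a,\gamma)\coloneqq
  H(\delta)+\delta\ln\frac{Q-1}{q}+(1-\delta)\,a\ln q-\gamma\ln q.
\end{align*}
This measures by how much the restricted code exceeds the GV size before any word
is deleted.

\begin{proposition}\label{prop:finite}
  Suppose that there is a curve over $\FF_q$ of genus $g$ with at least $n\geq2$
  rational points. Let $0<a\leq1/(q-1)$ and $K=100\,q\,n\exp(5g/n)$. Then
  \begin{align*}
    \ln A_Q(n,d)\ \geq\ n\,\rho_Q(\delta)
    +n\min\bigl\{\Gamma_{Q,q}(\delta,a,g/n),\ (1-\delta)\Phi_q(a)\bigr\}
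    -\ln(qK).
  \end{align*}
  If $Q=q$, then the same bound holds for $A_q^\Lin(n,d)$.
\end{proposition}

\begin{proof}
  Let $m\coloneqq\lfloor(1-\delta)(1+a)n\rfloor$, which is at most $2n$. Let
  $\overline S$ be the upper bound in Proposition~\ref{prop:collision}. Choose
  $D\in\cD$ with $S(\cL(D))\leq\overline S$, and let $V\coloneqq\cL(D)$. By
  Fact~\ref{fact:divisors},
  \begin{align*}
    |V|\geq q^{m-g+1}\geq q^{(1-\delta)(1+a)n-g}.
  \end{align*}
  Therefore
  \begin{align*}
    \frac1n\ln\bigl(|V|(Q/q)^n\bigr)
    \ \geq\ \ln Q+\Bigl((1-\delta)a-\delta-\frac gn\Bigr)\ln q
    \ =\ \rho_Q(\delta)+\Gamma_{Q,q}(\delta,a,g/n).
  \end{align*}
  Since $|V|\geq q^{m-g}$, we also have
  \begin{align*}
    \frac{|V|(Q/q)^n}{\overline S}\ \geq\
    \frac1K\exp\Bigl(n\bigl(\rho_Q(\delta)+(1-\delta)\Phi_q(a)\bigr)\Bigr).
  \end{align*}
  The two claims now follow from Lemmas~\ref{lem:general} and~\ref{lem:linear},
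  using $q\geq2$ and $K\geq1$.
\end{proof}

\section{Main Consequences for the Asymptotic Rate}\label{sec:main}

We now let the genus grow. We first state the resulting bound and a criterion for
it to exceed the GV bound, and then apply the criterion to general and to linear
codes.

\subsection{The Bound and the Criterion}

\begin{theorem}\label{thm:bound}
  Let $q$ be a prime power, let $2\leq Q\leq q$, and let $0<\delta<1-1/Q$. For
  every $0<a\leq1/(q-1)$, we have
  \begin{align*}
    R_Q(\delta)\ \geq\ R_Q^\GV(\delta)+\frac{1}{\ln Q}
    \min\Bigl\{\Gamma_{Q,q}\bigl(\delta,a,1/A(q)\bigr),\
    (1-\delta)\Phi_q(a)\Bigr\}.
  \end{align*}
  If $Q=q$, then the same bound holds for $R_q^\Lin(\delta)$.
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{prop:finite} to a sequence of curves with $n\to\infty$
  and $g/n\to1/A(q)$. Along this sequence, $\ln(qK)=O(\ln n)$.
\end{proof}

The second term of the minimum is positive as soon as $a<1/(q-1)$. So the bound
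exceeds the GV rate if the first term is positive at $a=1/(q-1)$. Accordingly, we
define
\begin{align*}
  \Psi_{Q,q}(\delta)\coloneqq
  H(\delta)+\delta\ln\frac{Q-1}{q}+(1-\delta)\frac{\ln q}{q-1}.
\end{align*}
This function is concave in $\delta$ and increasing in $Q$.

\begin{corollary}[Criterion]\label{cor:criterion}
  Let $q$, $Q$ and $\delta$ be as in Theorem~\ref{thm:bound}. If
  \begin{align}\label{eq:criterion}
    \Psi_{Q,q}(\delta)>\frac{\ln q}{A(q)},
  \end{align}
  then $R_Q(\delta)>R_Q^\GV(\delta)$. If moreover $Q=q$, then
  $R_q^\Lin(\delta)>R_q^\GV(\delta)$. Condition~\eqref{eq:criterion} holds on a
  non-empty open interval of values of $\delta$ if and only if~\eqref{eq:new}
  holds.
\end{corollary}

\begin{proof}
  Condition~\eqref{eq:criterion} says that $\Gamma_{Q,q}(\delta,a,1/A(q))>0$ at
  $a=1/(q-1)$. By continuity, this remains true for some $a<1/(q-1)$. For this
  $a$, Lemma~\ref{lem:positive} shows that the minimum in
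  Theorem~\ref{thm:bound} is positive.

  For $s,t>0$, the function $H(\delta)+\delta\ln s+(1-\delta)\ln t$ has maximum
  $\ln(s+t)$, attained at $\delta=s/(s+t)$. Take $s=(Q-1)/q$ and
  $t=q^{1/(q-1)}$. The maximizer is then less than $1-1/Q$, and the last claim
  follows.
\end{proof}

\subsection{General Codes over at Least 42 Letters}

The decisive case is $Q=42$ and $q=49$, where~\eqref{eq:new} reads
\begin{align*}
  \frac{41}{49}+49^{1/48}=1.9211\ldots\ >\ 1.9129\ldots=49^{1/6}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:intro:general}]
  Let $Q\geq42$. By Lemma~\ref{lem:check:general}, there is a square prime power
  $q\geq Q$ such that
  \begin{align*}
    \Psi_{Q,q}(\delta)>\frac{\ln q}{\sqrt q-1}
    \qquad\text{for all }\delta\in[0.40,0.47].
  \end{align*}
  Since $A(q)=\sqrt q-1$ by Fact~\ref{fact:ihara},
  Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{remark}[An explicit gain]\label{rmk:explicit}
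  Take $Q=42$, $q=49$, $\delta=0.44$ and $a=0.019$. The two terms of the minimum
  in Theorem~\ref{thm:bound} exceed $2.7\cdot10^{-4}$ and $4.5\cdot10^{-5}$,
  respectively. Hence $R_{42}(0.44)\geq R_{42}^\GV(0.44)+10^{-5}$.
\end{remark}

\begin{remark}[All blocklengths]
  For $42\leq Q\leq49$, the improvement holds at every large blocklength, and not
  only along a subsequence. For a prime $\ell\neq7$, the modular curve
  $X_0(\ell)$ over $\FF_{49}$ has genus at most $(\ell+1)/12$ and at least
  $(\ell+1)/2$ rational points~\cite{Iha81,TVZ82}. For the least prime
  $\ell\geq2n$, this gives $g/n\leq1/6+o(1)$ in Proposition~\ref{prop:finite}.
\end{remark}

\begin{remark}[The order of the two steps]\label{rmk:order}
  Suppose that we first construct a code over $\FF_{49}$ with
  Theorem~\ref{thm:bound} and only then reduce its alphabet as in~\cite{ZL85}.
  The first term of the minimum is again $\Gamma_{Q,49}(\delta,a,1/6)$, but the
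  second becomes
  \begin{align*}
    (1-\delta)\Phi_{49}(a)-\delta\ln\frac{48}{Q-1}.
  \end{align*}
  Let $Q\leq45$. For $\delta\geq0.2$, this expression is negative by
  Lemma~\ref{lem:positive}, since $0.8\ln(49/48)<0.2\ln(48/44)$. For
  $\delta\leq0.2$, the first term is negative, since
  $H(0.2)+(\ln49)/48<(\ln49)/6$. So this order gives no new alphabet.
\end{remark}

\subsection{Linear Codes over Non-prime Fields}

For $Q=q=125$, the bound $A(125)\geq48/7$ is too weak for~\eqref{eq:old}, but it
is strong enough for~\eqref{eq:new}. Indeed,
\begin{align*}
  \frac{124}{125}+1=1.992\ <\ 125^{7/48}=2.0220\ldots\ <\
  2.0317\ldots=\frac{124}{125}+125^{1/124}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:intro:linear}]
  By Lemma~\ref{lem:check:linear}, condition~\eqref{eq:criterion} holds with
  $Q=q$ for all the stated $q$ and $\delta$. The theorem follows from
  Corollary~\ref{cor:criterion}.
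\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the GV bound is not tight over any alphabet with at least $42$
letters, and that it is not tight for linear codes over any non-prime field with
at least $49$ elements. The curves involved are the known ones. The gain comes
from making close pairs rare instead of impossible, and from deleting them at the
right moment.

The main open problem is to treat smaller alphabets, and above all the binary
one. Our criterion narrowly fails for $Q=41$ and $q=49$, where the two sides
of~\eqref{eq:new} are $1.9007\ldots$ and $1.9129\ldots$. For $Q=q=25$ they are
$2.1035\ldots$ and $2.2360\ldots$. The curves are optimal in both cases, so a
further idea is needed. Since Proposition~\ref{prop:profile} holds for arbitrary
profiles, it can also be applied to letters that depend on several Taylor
coefficients at a point. We have not found such a choice that lowers the
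threshold.

Coregliano, Jeronimo and Jones~\cite{CJJ22} ask how far optimal codes are from
being linear. At minimum distance $4$ over fields with $q>2$,
Yekhanin~\cite{Yek26} separated the two by a power of the blocklength. At
constant relative distance, no separation of the rates is known. The field
$\FF_{43}$ is now a concrete test case. Theorem~\ref{thm:intro:general} gives
non-linear codes above the GV bound there, and we know of no linear ones.

Finally, our proof is probabilistic. It would be interesting to construct codes
with the parameters of Theorem~\ref{thm:intro:general} in polynomial time.

\begin{thebibliography}{MRRW77}\small

\bibitem[AG26]{AG26} O.~Alrabiah and V.~Guruswami. Binary code rate bounds via
classical--quantum channels. arXiv:2608.09347, 2026.

\bibitem[BBGS15]{BBGS15} A.~Bassa, P.~Beelen, A.~Garcia and H.~Stichtenoth.
Towers of function fields over non-prime finite fields. \emph{Moscow Math. J.},
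15, 2015.

\bibitem[CJJ22]{CJJ22} L.~N. Coregliano, F.~G. Jeronimo and C.~Jones. A complete
linear programming hierarchy for linear codes. In \emph{ITCS}, 2022.

\bibitem[Del73]{Del73} P.~Delsarte. An algebraic approach to the association
schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem[DV83]{DV83} V.~G. Drinfeld and S.~G. Vl\u{a}du\c{t}. Number of points of
an algebraic curve. \emph{Funct. Anal. Appl.}, 17, 1983.

\bibitem[Elk01]{Elk01} N.~D. Elkies. Excellent codes from modular curves. In
\emph{STOC}, 2001.

\bibitem[Gil52]{Gil52} E.~N. Gilbert. A comparison of signalling alphabets.
\emph{Bell System Tech. J.}, 31, 1952.

\bibitem[GJL26]{GJL26} W.~Gay, F.~G. Jeronimo and L.~Liu. The honeycomb framework
for code bounds. arXiv:2608.20287, 2026.

\bibitem[Gop81]{Gop81} V.~D. Goppa. Codes on algebraic curves. \emph{Soviet Math.
Dokl.}, 24, 1981.

\bibitem[Iha81]{Iha81} Y.~Ihara. Some remarks on the number of rational points of
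algebraic curves over finite fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
Math.}, 28, 1981.

\bibitem[JV04]{JV04} T.~Jiang and A.~Vardy. Asymptotic improvement of the
Gilbert--Varshamov bound on the size of binary codes. \emph{IEEE Trans. Inform.
Theory}, 50, 2004.

\bibitem[MRRW77]{MRRW77} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey and L.~R.
Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams
inequalities. \emph{IEEE Trans. Inform. Theory}, 23, 1977.

\bibitem[Nag52]{Nag52} J.~Nagura. On the interval containing at least one prime
number. \emph{Proc. Japan Acad.}, 28, 1952.

\bibitem[OAI26]{OAI26} OpenAI. Improved bounds for binary and spherical codes.
Chapter~2 of \emph{Ten Advances in Mathematics and Theoretical Computer Science},
2026.

\bibitem[Sag26]{Sag26} M.~Saglam. Linear codes exceeding the Gilbert--Varshamov
bound. arXiv:2612.08065, 2026.

\bibitem[Sal26]{Sal26} A.~Salmon. The rate of the Delsarte bound for binary codes
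and spheres. arXiv:2610.21263, 2026.

\bibitem[Sti09]{Sti09} H.~Stichtenoth. \emph{Algebraic Function Fields and
Codes}. Springer, second edition, 2009.

\bibitem[TVN07]{TVN07} M.~Tsfasman, S.~Vl\u{a}du\c{t} and D.~Nogin.
\emph{Algebraic Geometric Codes: Basic Notions}. American Mathematical Society,
2007.

\bibitem[TVZ82]{TVZ82} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t} and T.~Zink. Modular
curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound.
\emph{Math. Nachr.}, 109, 1982.

\bibitem[Var57]{Var57} R.~R. Varshamov. Estimate of the number of signals in
error correcting codes. \emph{Dokl. Akad. Nauk SSSR}, 117, 1957.

\bibitem[Vl\u{a}87]{Vla87} S.~G. Vl\u{a}du\c{t}. An exhaustion bound for
algebraic-geometric ``modular'' codes. \emph{Problemy Peredachi Informatsii}, 23,
1987.

\bibitem[VW05]{VW05} V.~Vu and L.~Wu. Improving the Gilbert--Varshamov bound for
$q$-ary codes. \emph{IEEE Trans. Inform. Theory}, 51, 2005.

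\bibitem[Xin01]{Xin01} C.~Xing. Algebraic-geometry codes with asymptotic
parameters better than the Gilbert--Varshamov and the
Tsfasman--Vl\u{a}du\c{t}--Zink bounds. \emph{IEEE Trans. Inform. Theory}, 47,
2001.

\bibitem[Xin03]{Xin03} C.~Xing. Nonlinear codes from algebraic curves improving
the Tsfasman--Vl\u{a}du\c{t}--Zink bound. \emph{IEEE Trans. Inform. Theory}, 49,
2003.

\bibitem[Xin05]{Xin05} C.~Xing. Goppa geometric codes achieving the
Gilbert--Varshamov bound. \emph{IEEE Trans. Inform. Theory}, 51, 2005.

\bibitem[Yek26]{Yek26} S.~Yekhanin. Nonlinear fixed-distance codes via real lifts
of moment configurations. arXiv:2610.19960, 2026.

\bibitem[YZ26]{YZ26} C.~Yuan and R.~Zhu. A $\Theta(n)$-multiplicative improvement
of the Gilbert--Varshamov bound for linear and quantum codes. arXiv:2611.16447,
2026.

\bibitem[Zin85]{Zin85} T.~Zink. Degeneration of Shimura surfaces and a problem in
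coding theory. In \emph{Fundamentals of Computation Theory}, LNCS 199, 1985.

\bibitem[ZL85]{ZL85} V.~A. Zinoviev and S.~N. Litsyn. On codes exceeding the
Gilbert bound. \emph{Problemy Peredachi Informatsii}, 21, 1985.

\end{thebibliography}

\appendix

\section{Deferred Computations}\label{sec:deferred}

We use that $(\ln q)/(\sqrt q-1)$ is decreasing in $q$, together with the values
\begin{align*}
  H(0.40)=0.67301\ldots,\qquad H(0.45)=0.68813\ldots,\qquad
  H(0.47)=0.69134\ldots.
\end{align*}

\begin{lemma}\label{lem:check:general}
  For every $Q\geq42$, there is a square prime power $q\geq Q$ such that
  $\Psi_{Q,q}(\delta)>(\ln q)/(\sqrt q-1)$ for all $\delta\in[0.40,0.47]$.
\end{lemma}

\begin{proof}
  Suppose first that $Q\leq121$. Since $\Psi_{Q,q}$ is concave in $\delta$ and
  increasing in $Q$, it is enough to check the two ends of the interval at the
  smallest $Q$ in each row below. The values of $\Psi_{Q,q}$ are rounded down and
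  the last column is rounded up.
  \begin{center}
    \begin{tabular}{c|c|c|c|c}
      $Q$ & $q$ & $\Psi_{Q,q}(0.40)$ & $\Psi_{Q,q}(0.47)$
        & $(\ln q)/(\sqrt q-1)$\\ \hline
      $42,\ldots,49$  & $49$  & $0.6503$ & $0.6505$ & $0.6487$\\
      $50,\ldots,64$  & $64$  & $0.6057$ & $0.6008$ & $0.5942$\\
      $65,\ldots,81$  & $81$  & $0.6117$ & $0.6097$ & $0.5494$\\
      $82,\ldots,121$ & $121$ & $0.5364$ & $0.5238$ & $0.4796$
    \end{tabular}
  \end{center}

  Now let $Q\geq122$. We claim that there is a square prime power $q$ with
  $Q\leq q\leq1.52\,(Q-1)$. For $Q\leq625$, take the least
  $q\in\{169,256,361,529,625\}$ with $q\geq Q$. For $Q\geq626$, we use Nagura's
  theorem~\cite{Nag52}: for $t\geq25$, there is a prime $p$ with $t<p<1.2\,t$.
  We apply it with $t=\sqrt{Q-1}$ and take $q=p^2$.

  In both cases $q\geq169$. Hence, for $\delta\in[0.40,0.47]$,
  \begin{align*}
    \Psi_{Q,q}(\delta)\ \geq\ H(0.40)-0.47\ln1.52\ >\ 0.47\ >\
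    \frac{\ln169}{12}\ \geq\ \frac{\ln q}{\sqrt q-1}.
    &\qedhere
  \end{align*}
\end{proof}

\begin{lemma}\label{lem:check:linear}
  Let $q\geq49$ be a prime power that is not a prime. Then
  $\Psi_{q,q}(\delta)>(\ln q)/A(q)$ for all $\delta\in[0.45,0.50]$.
\end{lemma}

\begin{proof}
  For $q=125$, Fact~\ref{fact:ihara} gives
  $(\ln q)/A(q)\leq\frac{7}{48}\ln125<0.7042$. On the other hand,
  \begin{align*}
    \Psi_{125,125}(0.45)>0.7059,\qquad\Psi_{125,125}(0.50)>0.7085,
  \end{align*}
  so this case follows by concavity.

  For all the other $q$, we use the estimate
  \begin{align*}
    \Psi_{q,q}(\delta)\ \geq\ H(0.45)-\tfrac12\ln(49/48)\ >\ 0.67.
  \end{align*}
  It remains to show that $(\ln q)/A(q)<0.67$. If $q$ is a square, then
  $(\ln q)/A(q)\leq(\ln49)/6<0.65$. If $q=p^{2k+1}$ with $k\geq1$, then
  Fact~\ref{fact:ihara} and $p^{k+1}-1\geq p(p^k-1)$ give
  \begin{align*}
    \frac{\ln q}{A(q)}\ \leq\
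    \beta(p,k)\coloneqq\frac{(2k+1)(p+1)\ln p}{2p\,(p^k-1)}.
  \end{align*}
  We have $\beta(p,k+1)/\beta(p,k)\leq5/(3p)<1$, and $\beta(p,1)$ is decreasing
  in $p$. So it suffices to check $q\in\{2^7,3^5,5^5,7^3\}$, where
  \begin{align*}
    \beta(2,3)<0.53,\qquad\beta(3,2)<0.46,\qquad
    \beta(5,2)<0.21,\qquad\beta(7,1)<0.56.
    &\qedhere
  \end{align*}
\end{proof}

\end{document}
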